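\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title[Fast soliton transmission by a delta impurity]
{Fast soliton transmission by a delta impurity: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a fast soliton of the cubic Schr\"odinger equation hits a repulsive
delta potential, the fraction of its mass that passes through is close to
the linear transmission rate. We give a short proof of this theorem of
Holmer, Marzuola and Zworski, based on one Gronwall estimate and one
monotonicity formula. No dispersive estimates or integrability are used.
At velocity $v$ and time $t$ the error is ${\mathcal O}(v^{-1}\log(v+t))$,
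so the result extends from logarithmically long to exponentially long times.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This note concerns the cubic nonlinear Schr\"odinger equation on the line
with a point impurity of strength $q>0$,
\begin{equation}
\label{eq:nls}
i\partial_t u+\tfrac12\partial_x^2u-q\delta_0(x)u+|u|^2u=0 .
\end{equation}
The solution starts as a soliton of mass $2$, placed to the left of the
impurity and moving toward it at high speed:
\begin{equation}
\label{eq:init}
u(x,0)=e^{ivx}\sech(x-x_0),\qquad v\gg1,\quad x_0<0 .
\end{equation}
In the linear problem, a plane wave $e^{ivx}$ is transmitted and reflected
with the amplitudes
\begin{equation}
\label{eq:tr}
t_q=\frac{iv}{iv-q},\qquad r_q=\frac{q}{iv-q},
\end{equation}
which satisfy $t_q=1+r_q$ and $|t_q|^2+|r_q|^2=1$. The main theorem of
Holmer, Marzuola and Zworski \cite[Theorem 1]{HMZ} says that the mass of the
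soliton is divided in the same proportions.

\begin{thm}
\label{th:1}
Fix $\frac23<\delta<1$ and the ratio $q/v$. If $v\geq v_0(q/v,\delta)$ and
$x_0\leq-v^{1-\delta}$, then the solution of \eqref{eq:nls},
\eqref{eq:init} satisfies
\[
\left|\frac12\int_0^\infty|u(x,t)|^2\,dx-\frac{v^2}{v^2+q^2}\right|
\leq Cv^{1-\frac32\delta}
\]
whenever $|x_0|/v+v^{-\delta}\leq t\leq(1-\delta)\log v$. The constant $C$
does not depend on $q$, $v$, $x_0$ or $\delta$.
\end{thm}

We give a short proof, which in fact yields a stronger statement.

\begin{thm}
\label{th:2}
There is an absolute constant $C$ with the following property. If
\begin{equation}
\label{eq:hyp}
v\geq2,\qquad x_0\leq-2\log v,\qquad 0<q\sech^2x_0\leq v,
\end{equation}
then for every $t\geq(|x_0|+\log v)/v$ the solution of \eqref{eq:nls},
\eqref{eq:init} satisfies
\begin{equation}
\label{eq:main}
\left|\frac12\int_0^\infty|u(x,t)|^2\,dx-\frac{v^2}{v^2+q^2}\right|
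\leq C\,\frac{\log(v+t)}{v}.
\end{equation}
\end{thm}

To deduce Theorem \ref{th:1}, choose $v_0\geq2$ so that
$v^{1-\delta}\geq2\log v$ and $4q/v\leq v^4$ for $v\geq v_0$. Then
$x_0\leq-2\log v$ and $q\sech^2x_0\leq4qv^{-4}\leq v$, so \eqref{eq:hyp}
holds. The times in Theorem \ref{th:1} lie between $(|x_0|+\log v)/v$ and
$v$, and for such times
\[
v^{-1}\log(v+t)\leq2v^{-1}\log v\leq2v^{-\frac12}\leq2v^{1-\frac32\delta}.
\]

For $0<\sigma<1$, the error in \eqref{eq:main} remains
${\mathcal O}(v^{-\sigma})$ up to $t=\exp(v^{1-\sigma})$. We do not obtain
the limit $t\to\infty$ conjectured in \cite{HMZ}. We also do not consider
the second result of that paper, which uses inverse scattering to describe
the shape of the outgoing waves.

Collisions of solitons with point defects were studied in the physics
literature, for instance in \cite{CM} and \cite{GHW}. The proof of Theorem
\ref{th:1} in \cite{HMZ} follows the solution in $L^2$ before, during and
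after the collision. It uses the spectral representation of the linear
propagator, Strichartz estimates uniform in $q$, a perturbation lemma for
each of the three periods, and weighted bounds for the free cubic equation
derived from its higher conservation laws. Datchev and Holmer \cite{DH}
refined this scheme to treat $q<0$, and for $q>0$ they reduced the error to
${\mathcal O}(v^{-1+2\varepsilon})$ for $t\leq\varepsilon\log v$. The scheme
has been adapted to star graphs \cite{ACFN} and to fixed decaying potentials
\cite{HM}, again on logarithmic time scales. For nonlinearities of quintic
type, Perelman \cite{P} obtained a decomposition valid for all times.

Our proof has two steps. First we add to the soliton an explicit reflected
wave, constructed in \S\ref{s:delta}, and compare the sum with $u$ until
just after the collision. The $L^2$ distance may grow at rate $\sqrt v$, but
this is harmless because the forcing switches on at the faster rate $v$.
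After the collision we stop approximating $u$. The outgoing momentum on each
side of the impurity is almost nondecreasing, and conservation of energy
then leaves no room for mass to change sides. Both steps are carried out in
\S\ref{s:sol}.

The reflected wave is given by the method of images, with the kernel that
appears in \cite[Lemma 2.1]{HMZ}. Almost monotonicity of localized momentum
in a moving frame is an idea of Martel, Merle and Tsai \cite{MMT}, and
cutoffs that widen with time were used by Martel and Merle \cite{MM}. We
prove the versions we need. The only result quoted without proof is the
well-posedness of \eqref{eq:nls} in $H^1$.

\section{Reflection by a delta function}
\label{s:delta}

We write $\|\cdot\|$ for the norm of $L^2(\RR)$ and $\|\cdot\|_+$ for that
of $L^2(0,\infty)$. The letter $C$ and the symbol $\mathcal O$ involve only
absolute constants. Let $H_q=-\frac12\partial_x^2+q\delta_0$, regarded as a
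map from $H^1$ to $H^{-1}$, and let $H_0=-\frac12\partial_x^2$. The wave
reflected from $f$ is the even function
\[
Rf(x)=-q\int_0^\infty e^{-qy}f(|x|+y)\,dy .
\]
Since $qe^{-qy}\,dy$ is a probability measure, Minkowski's inequality gives
\begin{equation}
\label{eq:Rbd}
\|Rf\|_{L^\infty}\leq\|f\|_{L^\infty},\qquad
2^{-\frac12}\|Rf\|=\|Rf\|_+\leq\|f\|_+ .
\end{equation}

\begin{lem}
\label{l:R}
For $f\in{\mathcal S}(\RR)$,
\begin{gather}
\label{eq:inter}
H_q(f+Rf)=H_0f+RH_0f,\\
\label{eq:Rr}
\|Rf-r_qf\|_+\leq v^{-1}\|f'-ivf\|_+ .
\end{gather}
\end{lem}

\begin{proof}
Differentiating under the integral and integrating by parts, we find
\begin{equation}
\label{eq:ode}
(Rf)'=R(f')=q(f+Rf)\qquad\text{on }x>0 .
\end{equation}
As $Rf$ is even and continuous, it follows that
\[
\tfrac12(Rf)''=\tfrac12R(f'')+(Rf)'(0+)\,\delta_0
=\tfrac12R(f'')+q(f+Rf)(0)\,\delta_0 ,
\]
which is \eqref{eq:inter}. By \eqref{eq:ode} we also have
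$R(f'-ivf)=(q-iv)(Rf-r_qf)$ on $x>0$. Together with \eqref{eq:Rbd} this
gives \eqref{eq:Rr}.
\end{proof}

\section{Scattering of the soliton}
\label{s:sol}

We now prove Theorem \ref{th:2}. The left side of \eqref{eq:main} will be
at most $1$ by conservation of mass, so we may assume that $v$ exceeds a
large absolute constant.

By \cite[Proposition 1]{FOO}, see also \cite[Proposition 2]{LC}, initial
data in $H^1$ give rise to a unique maximal solution of \eqref{eq:nls} in
$C([0,T);H^1)\cap C^1([0,T);H^{-1})$. It conserves the mass $\|u\|^2$ and
the energy
\[
E=\|u_x\|^2+2q|u(0,t)|^2-\|u\|_{L^4}^4 ,
\]
and $T=\infty$ if $\|u_x\|$ stays bounded. In our case $\|u\|^2=2$ and
\[
E=2v^2-\tfrac23+2q\sech^2x_0\leq2v^2+2v .
\]
The inequality $\|f\|_{L^\infty}^2\leq\|f\|\|f'\|$ gives
$\|u\|_{L^4}^4\leq3\|u_x\|$. Since $q>0$, we obtain
$\|u_x\|^2\leq2v^2+2v+3\|u_x\|$. Hence $u$ is global, and for all $t\geq0$,
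\begin{equation}
\label{eq:apriori}
\|u_x\|^2\leq2v^2+Cv,\qquad\|u\|_{L^\infty}\leq C\sqrt v .
\end{equation}

The free soliton
\[
S(x,t)=e^{ivx+i(1-v^2)t/2}\sech(x-x_0-vt)
\]
solves $(i\partial_t-H_0)S=-|S|^2S$. Its center reaches the origin at time
$t_1=|x_0|/v$, and the point $\log v$ at time $t_2=t_1+v^{-1}\log v$. Its
tails are controlled by
\begin{equation}
\label{eq:tail}
\int_a^\infty\sech^2x\,dx\leq2\min(1,e^{-2a}),\qquad a\in\RR .
\end{equation}
To treat the two sides of the impurity together, we put
\[
u^\pm(x,t)=u(\pm x,t),\qquad a_+=t_q,\qquad a_-=r_q .
\]
The argument has two phases.

\smallskip
\noindent\textbf{Phase 1 (Approach and collision)}. On $0\leq t\leq t_2$ we
compare $u$ with $S+RS$. The outcome is
\begin{equation}
\label{eq:phase1}
\|u^\pm(t_2)-a_\pm S(t_2)\|_+\leq Cv^{-1}\log v .
\end{equation}

\noindent\textbf{Phase 2 (Separation)}. For $t\geq t_2$ we use monotonicity
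and \eqref{eq:apriori} to show that, for both signs,
\begin{equation}
\label{eq:phase2}
\tfrac12\|u^\pm(t)\|_+^2\geq|a_\pm|^2-Cv^{-1}\log(v+t).
\end{equation}

The two quantities $\frac12\|u^\pm(t)\|_+^2$ add up to $1$, and so do the
two numbers $|a_\pm|^2$. Thus the lower bounds \eqref{eq:phase2} imply the
matching upper bounds. Since $|a_+|^2=v^2/(v^2+q^2)$, this gives
\eqref{eq:main}.

\subsection{Phase 1}

Let $U=S+RS$. Then $U\in C^1(\RR;H^1)$, $|U|\leq2$, and by
\eqref{eq:inter},
\[
(i\partial_t-H_q)U=-|S|^2S-R(|S|^2S).
\]
The difference $w=u-U$ therefore solves $(i\partial_t-H_q+|u|^2)w=F$, where
\[
F=(|U|^2-|u|^2)U+(|S|^2S-|U|^2U)+R(|S|^2S).
\]
By \eqref{eq:apriori}, the first term of $F$ is bounded pointwise by
$C\sqrt v\,|w|$. The second is bounded pointwise by $C|RS|$. By
\eqref{eq:Rbd} and \eqref{eq:tail}, the functions $RS$ and $R(|S|^2S)$ both
have $L^2$ norm at most $\sqrt2\,\|S\|_+\leq2b(t)$, where
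$b(t)=\min(1,e^{v(t-t_1)})$. So, with $\kappa=C\sqrt v$,
\[
\|F(t)\|\leq\kappa\|w(t)\|+Cb(t),\qquad\|w(0)\|=\|RS(0)\|\leq2e^{-vt_1}.
\]
The operator $H_q-|u|^2$ is symmetric, and hence
\[
\frac d{dt}\|w\|^2=2\Im\int F\bar w\,dx\leq2\|F\|\|w\| .
\]
Thus $\|w(t)\|\leq\|w(0)\|+\int_0^t\|F\|$. For large $v$ we have
$\kappa\leq v/2$ and $\kappa(t_2-t_1)\leq1$, so Gronwall's inequality and
$x_0\leq-2\log v$ give
\begin{align*}
\|w(t_2)\|
&\leq2e^{\kappa t_2-vt_1}+C\int_0^{t_2}e^{\kappa(t_2-t)}b(t)\,dt\\
&\leq C\left(e^{-vt_1/2}+\int_0^{t_1}e^{v(t-t_1)/2}\,dt+(t_2-t_1)\right)
\leq C\,\frac{\log v}v .
\end{align*}

It remains to identify $U$. For $x>0$, using $t_q=1+r_q$,
\begin{align*}
U(x,t)-t_qS(x,t)&=(RS-r_qS)(x,t),\\
U(-x,t)-r_qS(x,t)&=(RS-r_qS)(x,t)+S(-x,t).
\end{align*}
Since $\|S_x-ivS\|=\|\sech'\|\leq1$, \eqref{eq:Rr} gives
$\|RS-r_qS\|_+\leq1/v$. By \eqref{eq:tail},
$\|S(t_2)\|_{L^2(-\infty,0)}\leq\sqrt2/v$. This proves \eqref{eq:phase1}.

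\subsection{Phase 2}

Fix a real $\phi\in C_c^\infty((0,1))$ with $\int\phi^2=1$, and put
$\psi(x)=\int_{-\infty}^x\phi^2$. Then $0\leq\psi\leq1$, the support of
$\psi$ lies in $(0,\infty)$, and $\psi=1$ on $[1,\infty)$.

\begin{lem}
\label{l:mono}
Let $h\in C([0,\infty);H^1(\RR))$ satisfy $\|h(\tau)\|^2=2$, and suppose
that $ih_\tau+\frac12h_{xx}+|h|^2h=0$ in the sense of distributions in the
region $x>0$, $\tau>0$. Put
\[
P(\tau)=\int\psi\Big(\frac x{1+\tau}\Big)\Im(\bar hh_x)\,dx .
\]
Then $P(\tau)\geq P(0)-C\log(1+\tau)$ for all $\tau\geq0$.
\end{lem}

\begin{proof}
Write $L=1+\tau$, $\chi=\psi(x/L)$ and $N=|h|^2h$. Integration by parts,
with $h_\tau=i(\frac12h_{xx}+N)$ on the support of $\chi$, gives
\begin{align*}
P'&=\int\chi_\tau\Im(\bar hh_x)-\Im\int(2\chi\bar h_x+\chi_x\bar h)h_\tau\\
&=\int\Big(\chi_\tau\Im(\bar hh_x)+\chi_x|h_x|^2
+\tfrac12\chi_{xx}\Re(\bar hh_x)\Big)
-\Re\int(2\chi\bar h_x+\chi_x\bar h)N .
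\end{align*}
To justify this for $h\in C(H^1)$, do the computation with $h$ and $N$
mollified in $x$, integrate in $\tau$, and pass to the limit. This is
possible because $\chi$ is supported away from $x\leq0$ and the last line
involves only first derivatives of $h$.

Since $2\Re(\bar h_xN)=\frac12\partial_x|h|^4$, the last integral equals
$\frac12\int\chi_x|h|^4$. Let $\eta=\phi(x/L)$. Then $\chi_x=\eta^2/L$ and
$\chi_\tau=-(x/L)\eta^2/L$, so that
\[
LP'=\|\eta h_x\|^2-\int\frac xL\,\eta^2\Im(\bar hh_x)
+\int\eta\eta_x\Re(\bar hh_x)-\frac12\int\eta^2|h|^4 .
\]
Put $A=\|\eta h_x\|$. The functions $x\eta/L$, $\eta$ and $\eta_x$ are
bounded by $C$. Hence the two middle terms are at most $CA$ in absolute
value, and
\[
\frac12\int\eta^2|h|^4\leq\|\eta h\|_{L^\infty}^2
\leq\|\eta h\|\,\|(\eta h)_x\|\leq C(A+1).
\]
Therefore $LP'\geq A^2-C(A+1)$, which is bounded below by an absolute
constant. Dividing by $L$ and integrating proves the lemma.
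\end{proof}

We apply the lemma to $u^\pm$, seen from a frame that moves away from the
impurity with speed $c\in[0,v/2]$:
\[
h(x,\tau)=e^{-icx-ic^2\tau/2}\,u^\pm(x+c\tau,t_2+\tau).
\]
By Galilean invariance, $h$ solves the free equation in $x>0$. With
$t=t_2+\tau$, the corresponding function $P$ is
\[
P_c^\pm(\tau)=\int\psi\Big(\frac{x-c\tau}{1+\tau}\Big)
\Big(\Im(\overline{u^\pm}\,u^\pm_x)-c|u^\pm|^2\Big)(x,t)\,dx .
\]

To evaluate $P_c^\pm(0)$, let $f=u^\pm(t_2)$ and $g=a_\pm S(t_2)$. An
integration by parts gives
\[
\int\psi\Im(\bar ff_x-\bar gg_x)
=\Im\int\overline{(f-g)}\,\big(\psi f_x+(\psi g)_x\big),
\]
and this is ${\mathcal O}(v\|f-g\|_+)$ by \eqref{eq:apriori}. The same bound
holds for $c\int\psi(|f|^2-|g|^2)$. By \eqref{eq:phase1}, replacing $f$ with
$g$ thus changes $P_c^\pm(0)$ by ${\mathcal O}(\log v)$. Now
$\Im(\bar gg_x)=v|g|^2$, and $\int\psi|g|^2=2|a_\pm|^2+{\mathcal O}(v^{-2})$
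by \eqref{eq:tail}. So $P_c^\pm(0)=2(v-c)|a_\pm|^2+{\mathcal O}(\log v)$,
and Lemma \ref{l:mono} yields
\begin{equation}
\label{eq:lower}
P_c^\pm(\tau)\geq2(v-c)|a_\pm|^2-C\log(v+t).
\end{equation}

For an upper bound we use
$|u^\pm u^\pm_x|\leq\frac v2|u^\pm|^2+\frac1{2v}|u^\pm_x|^2$. The weight in
$P_c^\pm$ lies between $0$ and $1$ and vanishes for $x\leq0$. Since
$c\leq v/2$, it follows that
\begin{equation}
\label{eq:upper}
P_c^\pm(\tau)\leq\Big(\frac v2-c\Big)\|u^\pm(t)\|_+^2
+\frac1{2v}\|u^\pm_x(t)\|_+^2 .
\end{equation}

Finally, take $c=0$ on one side of the impurity and $c=v/2$ on the other.
The second choice removes the mass term from \eqref{eq:upper}, and the two
kinetic terms add up to $\frac1{2v}\|u_x\|^2$, which is at most $v+C$ by
\eqref{eq:apriori}. Hence
\[
2v|a_\pm|^2+v|a_\mp|^2-C\log(v+t)
\leq P_0^\pm(\tau)+P_{v/2}^\mp(\tau)
\leq\frac v2\|u^\pm(t)\|_+^2+v+C .
\]
As $2v|a_\pm|^2+v|a_\mp|^2=v|a_\pm|^2+v$, dividing by $v$ gives
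\eqref{eq:phase2}. This completes the proof of Theorem \ref{th:2}, and with
it that of Theorem \ref{th:1}. \qed

\begin{thebibliography}{99}

\bibitem{ACFN} R. Adami, C. Cacciapuoti, D. Finco and D. Noja,
\emph{Fast solitons on star graphs},
Rev. Math. Phys. \textbf{23} (2011), 409--451.

\bibitem{CM} X. D. Cao and B. A. Malomed,
\emph{Soliton-defect collisions in the nonlinear Schr\"odinger equation},
Phys. Lett. A \textbf{206} (1995), 177--182.

\bibitem{DH} K. Datchev and J. Holmer,
\emph{Fast soliton scattering by attractive delta impurities},
Comm. Partial Differential Equations \textbf{34} (2009), 1074--1113.

\bibitem{FOO} R. Fukuizumi, M. Ohta and T. Ozawa,
\emph{Nonlinear Schr\"odinger equation with a point defect},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 837--845.

\bibitem{GHW} R. H. Goodman, P. J. Holmes and M. I. Weinstein,
\emph{Strong NLS soliton-defect interactions},
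Physica D \textbf{192} (2004), 215--248.

\bibitem{HM} C. C. Hogan and J. Murphy,
\emph{Transmission of fast solitons for the NLS with an external potential},
arXiv:2310.06769.

\bibitem{HMZ} J. Holmer, J. Marzuola and M. Zworski,
\emph{Fast soliton scattering by delta impurities},
Comm. Math. Phys. \textbf{274} (2007), 187--216; arXiv:math/0602187.

\bibitem{LC} S. Le Coz, R. Fukuizumi, G. Fibich, B. Ksherim and Y. Sivan,
\emph{Instability of bound states of a nonlinear Schr\"odinger equation with
a Dirac potential},
Physica D \textbf{237} (2008), 1103--1128; arXiv:0707.2491.

\bibitem{MM} Y. Martel and F. Merle,
\emph{Multi solitary waves for nonlinear Schr\"odinger equations},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 849--864.

\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai,
\emph{Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear
Schr\"odinger equations},
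Duke Math. J. \textbf{133} (2006), 405--466.

\bibitem{P} G. Perelman,
\emph{A remark on soliton-potential interactions for nonlinear
Schr\"odinger equations},
Math. Res. Lett. \textbf{16} (2009), 477--486.

\end{thebibliography}

\end{document}
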